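\documentclass[envcountsame,envcountsect,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\peb}{{\bullet}}
\newcommand{\ab}[1]{\|#1\|}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\rt}{\mathsf{M}_0}
\newcommand{\dolow}{\underline{do}_{\T}}

\begin{document}

\title{Data-Oblivious Stream Productivity by Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Endrullis, Grabmayer and Hendriks showed that data-oblivious productivity
is decidable for flat stream specifications, and that productivity is
decidable for pure ones. We give a short, elementary proof of this theorem.
The guaranteed production of a specification is read off from the least
solution of finitely many equations over $\N\cup\{\infty\}$. A pumping
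argument gives an explicit bound on the finite components of this solution,
so it can be computed by iteration in a finite lattice. The only outside
result used is the Knaster--Tarski fixed point theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recursive definition of a stream is productive if evaluating it delivers
as many elements as one asks for. This property is undecidable, and the
usual way to approximate it is to count elements and ignore their values.
Endrullis, Grabmayer and Hendriks~\cite{EGH08} made such reasoning precise
by letting an opponent replace all data before each rewrite step. A
specification is \emph{data-obliviously} (d-o) productive if it is
productive against every opponent.

Their main theorem concerns two formats. A specification is \emph{flat} if
the rules for stream functions contain no nested calls; the rules for stream
constants are unrestricted. It is \emph{pure} if, in addition, the rules for
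any one stream symbol differ only in their data. The theorem says that d-o
productivity is decidable for the first format, and productivity for the
second.

The proof in~\cite{EGH08} computes a periodic closed form for the behaviour
of each stream function. To do so it reduces an infinite system of equations
to a finite one, and solves that by a search for repetitions. The closed
forms are then combined in a calculus with composition, infimum and fixed
points. Correctness is argued through history-aware opponents, pebbleflow
nets and infinite unfoldings. The proof below needs none of these.

To see the idea, take the following specification from~\cite{EGH08}:
\begin{equation}\label{eq:intro}
\begin{gathered}
  \sy M\to\sy f(0:1:\sy M),\\
  \sy f(0:x:\sigma)\to 0:1:\sy f(\sigma),\qquad
  \sy f(1:x:\sigma)\to x:\sy f(\sigma).
\end{gathered}
\end{equation}
The opponent walks in a graph with two loops. One reads two elements and
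writes two, the other reads two and writes one. If $n$ elements are
available, the opponent tries to request more than $n$ while writing as
little as possible. The cheapest such walk writes $\lfloor n/2\rfloor$
elements. The guaranteed production of $\sy M$ is therefore the least
solution of $x=\lfloor(x+2)/2\rfloor$, which is~$1$.

In general there are several equations. A very large finite value in their
least solution would lead to a cycle of equations in which all the cheapest
walks are long, so that each of them repeats some loop many times. Multiply
the write/read ratios of these loops. If the product is below~$1$, the
values cannot be large. Otherwise we can delete loops and obtain a smaller
solution. Hence every value beyond a known threshold is infinite.

This argument proves:
\begin{enumerate}
\item[(i)] For flat specifications, the exact number of elements that can
  be produced against every opponent is computable. In particular, d-o
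  productivity is decidable.
\item[(ii)] For pure specifications, this number is the actual production.
  In particular, productivity is decidable.
\item[(iii)] For a flat specification of size $n$, the number is either
  infinite or at most $2^{O(n\log n)}$.
\end{enumerate}
Items (i) and (ii) are the main theorem of~\cite[Sec.~6]{EGH08}; our
algorithm differs from the one given there but returns the same number.
Item~(iii) appears to be new. The sufficient criterion for `friendly
nesting' specifications is a separate theorem of~\cite{EGH08} and is not
treated here.

\paragraph{Related work.}
The closest work is~\cite{EGH08}, which extends the pebbleflow method
of~\cite{EGHIK}. From~\cite{EGH08} we take the definitions and three ideas:
to trace single arguments and minimize over traces, to let the opponent
select rules through the data, and to use an opponent whose moves preserve
the value of a term. We use none of its lemmas. The analysis of recursive
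stream definitions by fixed points and by counting elements goes back to
Kahn~\cite{Kahn}, Wadge~\cite{Wadge} and Sijtsma~\cite{Sijtsma}. Comparing
the product of the rates around a cycle with~$1$ is familiar from the
computation graphs of Karp and Miller~\cite{KM}, and the multipliers in the
proof of Thm.~\ref{thm:gap} are modelled on the balance equations of
synchronous dataflow~\cite{LM}. In those models the rates are fixed in
advance; here they are extracted from optimal paths by pumping. Later work
reduces productivity to termination problems~\cite{ZR}, or gives a simple
criterion for specifications whose only functions are zips~\cite{GEHKM}.
We know of no other proof of the full theorem.

\paragraph{Overview.}
Sec.~\ref{sec:spec} recalls the formats and Sec.~\ref{sec:do} the opponent.
Sec.~\ref{sec:eq}, which involves no rewriting, contains the pumping
argument. Sec.~\ref{sec:transl} translates specifications into equations,
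and Sec.~\ref{sec:results} derives the theorem. Examples and a closing
discussion follow in Secs.~\ref{sec:examples} and~\ref{sec:conclusion}.

\section{Stream Specifications}\label{sec:spec}

We use standard rewriting terminology~\cite{Terese}. We write
$\Nb=\N\cup\{\infty\}$, with $\min\emptyset=\infty$ and $\infty+a=\infty$
for $a\in\Z$.

\begin{definition}\normalfont
A \emph{stream specification} is a finite, orthogonal constructor rewrite
system $\T$ over the sorts \emph{stream} and \emph{data} such that:
\begin{enumerate}
\item[(i)] the only stream constructor is `$:$', which prefixes a datum to
  a stream, and there is a closed constructor term of sort data;
\item[(ii)] data symbols have only data arguments, and the data rules
  terminate;
\item[(iii)] $\T$ is \emph{exhaustive}: a defined symbol applied to closed
  constructor terms is a redex. (The closed constructor terms of sort
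  stream are the infinite lists $u_1:u_2:\cdots$.)
\end{enumerate}
A defined stream symbol is a \emph{stream function} if it has a stream
argument, and a \emph{stream constant} otherwise. Both kinds may have data
arguments. One stream constant $\rt$ without arguments is the \emph{root}.
\end{definition}

The \emph{abstraction} $\ab t$ of a stream term $t$ has a \emph{pebble}
$\peb$ in place of each maximal data subterm. Rules are abstracted on both
sides. In abstract terms we suppress the data arguments of constants and
functions, and write $\peb^n t$ for $\peb:\cdots:\peb:t$ with $n$ pebbles.

\begin{definition}\normalfont
$\T$ is \emph{flat} if no rule for a stream function has nested occurrences
of defined stream symbols in its right-hand side. It is \emph{pure} if it is
flat and, for each defined stream symbol, all its rules have the same
abstraction up to renaming of variables.
\end{definition}

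In a flat specification, an abstracted rule for a stream function thus has
the form
\begin{equation}\label{eq:rule}
  \sy f(\peb^{c_1}\sigma_1,\dots,\peb^{c_k}\sigma_k)\to\peb^m r ,
\end{equation}
where $r$ is one of the variables $\sigma_i$, a stream constant, or a stream
function applied to arguments of the form $\peb^d\sigma_i$. An abstracted
rule for a stream constant has an arbitrary closed right-hand side.

\begin{definition}\normalfont
The \emph{production} $\Pi_\T(s)\in\Nb$ of a stream term $s$ is the supremum
of all $n$ such that $s\to_\T^* u_1:\cdots:u_n:s'$ for some $u_1,\dots,u_n,s'$.
We call $\T$ \emph{productive} if $\Pi_\T(\rt)=\infty$.
\end{definition}

All reducts of $\rt$ are closed. From now on, terms other than the sides of
rules are therefore assumed to be closed.

\section{Data-Oblivious Analysis}\label{sec:do}

\begin{definition}\normalfont
A \emph{filling} of an abstract term replaces each occurrence of a pebble by
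a closed constructor term of sort data. An \emph{opponent}, or data-exchange
function, $\G$ assigns a filling $\G(s)$ to every abstract term $s$. We put
$s\to_\G\ab t$ whenever $\G(s)\to_\T t$, and define $\Pi_\G$ like $\Pi_\T$
with $\to_\G$ in place of $\to_\T$. The \emph{d-o lower bound} of the root is
\[
  \dolow(\rt)=\min_\G\,\Pi_\G(\rt),
\]
and $\T$ is \emph{d-o productive} if $\dolow(\rt)=\infty$.
\end{definition}

A \emph{call} is an abstract term headed by a stream constant or function.
It is \emph{ready} if it is an instance of the abstracted left-hand side of
\emph{every} rule for that symbol. Stream constants are always ready. The
first lemma says that the opponent cannot block a ready call, but can decide
which rule a call may use.

\begin{lemma}\label{lem:fill}
Let $s$ be an abstract term.
\begin{enumerate}
\item[(i)] Every filling of $s$ turns every ready call in $s$ into a redex.
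\item[(ii)] Select, for each occurrence of a call in $s$, a rule for its
  head symbol. There is a filling of $s$ in which no call is matched by a
  rule other than the selected one.
\end{enumerate}
\end{lemma}

\begin{proof}
Write an occurrence of a call as $\sy f(\peb^{n_1}s_1,\dots,\peb^{n_k}s_k)$
with $k\ge0$ and all $n_i$ maximal. It \emph{owns} the displayed pebbles and
the data arguments of $\sy f$. No pebble has two owners. Once the owned
pebbles are filled, we obtain a \emph{completion} of the call by replacing
each $s_i$ by an infinite constructor stream. Left-hand sides are linear and
have only constructors below the head. So a rule that matches the filled
call matches all its completions. Conversely, if the call is ready, a rule
that matches a completion matches the filled call.

Now (i) follows from exhaustiveness. For (ii), instantiate the selected
left-hand side with closed constructor terms, and fill the owned pebbles so
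that this instance is a completion. By orthogonality no other rule matches
it. Pebbles without an owner are filled arbitrarily. \qed
\end{proof}

The next notion lets us treat ordinary and d-o rewriting together.

\begin{definition}\normalfont\label{def:yield}
Let $\to$ be $\to_\T$, or $\to_\G$ for some opponent $\G$; in the latter
case read $\ab s=s$. An abstract term $t$ \emph{yields} $n\in\N$ if, for
every term $s$ and one-hole context $C$ with $\ab s=C[t]$, there are $s'$
and $t'$ with $s\to^*s'$ and $\ab{s'}=C[\peb^n t']$. Let $y(t)\in\Nb$ be the
supremum of these $n$.
\end{definition}

Thus $t$ yields exactly the natural numbers $n\le y(t)$.

\begin{lemma}\label{lem:yield}
For each choice of $\to$ the following hold.
\begin{enumerate}
\item[(i)] $y(\peb^m t)\ge m+y(t)$.
\item[(ii)] Suppose that each $t_i$ yields $n_i$, and that
  $\sy f(\peb^{n_1}t_1',\dots,\peb^{n_k}t_k')$ yields $n$ for all
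  $t_1',\dots,t_k'$. Then $\sy f(t_1,\dots,t_k)$ yields $n$.
\item[(iii)] A ready call yields $n$ if its contractum under each abstracted
  rule for its head symbol yields $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), make $\peb^m$ part of the context. For (ii), rewrite the arguments
one after another, each in its current context. For (iii) it suffices that
the call can be contracted by some rule, in any context. For $\to_\G$ this
is Lem.~\ref{lem:fill}(i). For $\to_\T$, first normalize all data subterms.
This does not change the abstraction, and by termination and exhaustiveness
it results in a filling. So Lem.~\ref{lem:fill}(i) applies again. \qed
\end{proof}

\section{Production Equations}\label{sec:eq}

\subsection{Path Functions}

Fix a finite directed graph whose edges carry labels $(a,b)\in\Z\times\N$.
We call $a$ the \emph{input} and $b$ the \emph{output} of the edge. Negative
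inputs will model elements that a rule puts back in front of an argument.
Paths may repeat nodes, and may be empty or infinite. The output of a path,
and the input of a finite path, are the sums over its edges.

\begin{definition}\normalfont
Let $q$ be a node, $\ell\in\Nb$ and $n\in\Z\cup\{\infty\}$. Then
$\varphi_q^\ell(n)\in\Nb$ is the least output of a path from $q$ that
\begin{center}
has at least $\ell$ edges, \quad or \quad is finite and has input greater than $n$.
\end{center}
The \emph{path function} of $q$ is $\varphi_q=\varphi_q^\infty$.
\end{definition}

The value $\varphi_q^\ell(n)$ is monotone in $\ell$ and in $n$. It is $0$ if
$\ell=0$ or $n<0$, because of the empty path. Splitting off the first edge
gives, for $\ell,n\in\Nb$,
\begin{equation}\label{eq:step}
  \varphi_q^{\ell+1}(n)=
  \min\bigl\{\,b+\varphi_{q'}^{\ell}(n-a)\bigm| q\xrightarrow{(a,b)}q'\,\bigr\}.
\end{equation}

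Let $N$ be the number of nodes. Fix an integer $K\ge\max(N,2)$ that bounds
the output, and the absolute value of the input, of all paths with at most
$N$ edges. A \emph{block} of a path is a stretch of $N$ consecutive edges.
Every block contains a \emph{loop}, that is, a non-empty closed subpath.

\begin{lemma}\label{lem:approx}
Let $n\in\Nb$ and $p,\ell\in\N$ with $\ell\ge(p+1)K$. Then
\[
  \varphi_q(n)\le p\iff\varphi_q^\ell(\min(n,\ell))\le p .
\]
Hence $\varphi_q(n)\le p$ is decidable, and $\varphi_q^\ell(\min(n,\ell))$
increases to $\varphi_q(n)$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Monotonicity gives `$\Rightarrow$'. For `$\Leftarrow$', take a path that
witnesses the right-hand side. If it is infinite or has input greater
than~$n$, we are done. Otherwise it has at least $\ell$ edges or input
greater than~$\ell$. In both cases it contains $p+1$ disjoint blocks, and
one of them has output~$0$. Follow the path up to a loop in that block and
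repeat the loop forever. This infinite path has output at most~$p$.
Decidability follows because~\eqref{eq:step} computes $\varphi_q^\ell$ for
finite~$\ell$. \qed
\end{proof}

\begin{lemma}[Pumping]\label{lem:pump}
Let $L\ge1$ be an integer, $n\in\Nb$, and $LK^4<\varphi_q(n)<\infty$. Then
$n$ is finite, and there are integers $1\le a\le K$ and $0\le b\le K$ with
\begin{align}
  \varphi_q(n-ma)&\le\varphi_q(n)-mb &&\text{for } m=0,\dots,L,\label{eq:down}\\
  \varphi_q(z)&\le\tfrac ba\,z+K^3 &&\text{for all } z\in\N.\label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
An infinite path from $q$ with finite output contains a loop of output~$0$.
Going to that loop by a shortest route and staying on it would give
$\varphi_q(n)\le K$. So $\varphi_q(n)$ is attained by a finite path with
input greater than $n$, and $n$ is finite. Take a shortest such path. All
its loops have positive input, since any other loop could be cut out.

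The output of the path exceeds $LK^4$, so it contains $LK^3\ge LK(K+1)$
disjoint blocks. Choose a loop in each. The input/output pairs of these
loops lie in $\{1,\dots,K\}\times\{0,\dots,K\}$, so $L$ of them share one
pair $(a,b)$. Cutting out $m$ of these loops proves~\eqref{eq:down}.

For~\eqref{eq:up}, go from $q$ to one of them in fewer than $N$ steps, and
run through it $\lfloor(z+K)/a\rfloor+1$ times. The input exceeds $z$. The
output is at most $K+\frac ba(z+K)+b\le\frac ba z+K^2+2K\le\frac ba z+K^3$.
\qed
\end{proof}

\subsection{Computing Least Solutions}

\begin{definition}\normalfont
A system of \emph{production equations} has a finite set $V$ of indices
and, for each $v\in V$, an equation
\[
  x_v=\min\{\,\varphi_q(x_w)\mid(q,w)\in D_v\,\},
\]
where $D_v$ is a set of pairs of a node and an index.
\end{definition}

The right-hand sides define a monotone map $F$ on the complete lattice
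$\Nb^V$. By the Knaster--Tarski theorem~\cite{Tarski}, $F$ has a least fixed
point $\mu$, and
\begin{equation}\label{eq:KT}
  F(x)\le x\quad\text{implies}\quad\mu\le x .
\end{equation}

\begin{theorem}\label{thm:gap}
Let $h=|V|$. Every finite component of $\mu$ is at most $B=K^{3h+3}$.
\end{theorem}

\begin{proof}
Call $v$ \emph{large} if $K^{2h+3}<\mu_v<\infty$. For each large $v$ choose
$(q,w)\in D_v$ with $\mu_v=\varphi_q(\mu_w)$, call $w$ the \emph{successor}
of $v$, and apply Lem.~\ref{lem:pump} with $n=\mu_w$ and $L=K^{h-1}$.

We claim that there is no cycle of large indices under the successor map.
Suppose that $1,\dots,r$ is one, with $r\le h$ and subscripts read
modulo~$r$. Write $\mu_i=\varphi_{q_i}(\mu_{i+1})$, let $(a_i,b_i)$ be the
pair given by the lemma, and put $\alpha=a_1\cdots a_r$ and
$\beta=b_1\cdots b_r$.

\emph{Case $\beta<\alpha$.} Composing~\eqref{eq:up} around the cycle gives
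\[
  \mu_1\le\frac\beta\alpha\,\mu_1+K^3(1+K+\dots+K^{r-1})
       \le\Bigl(1-\frac1\alpha\Bigr)\mu_1+K^{r+3}.
\]
As $\mu_1$ is finite, $\mu_1\le\alpha K^{r+3}\le K^{2h+3}$. But the
index~$1$ is large.

\emph{Case $\beta\ge\alpha$.} Now all $b_i$ are positive. Put
$m_i=a_1\cdots a_{i-1}\,b_{i+1}\cdots b_r$ for $i=1,\dots,r$. Then
$1\le m_i\le L$, and
\[
  m_ia_i\le m_{i+1}b_{i+1}:
\]
for $i<r$ the two sides are equal, and for $i=r$ they are $\alpha$
and~$\beta$. Let $x_i=\mu_i-m_ib_i$ on the cycle, and $x_v=\mu_v$ elsewhere.
Since $m_ib_i\le K^h$, we have $x\in\Nb^V$. By monotonicity
and~\eqref{eq:down},
\[
  F(x)_i\le\varphi_{q_i}(x_{i+1})\le\varphi_{q_i}(\mu_{i+1}-m_ia_i)
        \le\mu_i-m_ib_i=x_i .
\]
Off the cycle, $F(x)_v\le F(\mu)_v=x_v$. So $\mu\le x$ by~\eqref{eq:KT},
although $x_1<\mu_1$. This proves the claim.

Starting at a large $v$, fewer than $h$ successor steps therefore lead to an
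index that is not large. Its value is finite by Lem.~\ref{lem:pump}, and so
at most $K^{2h+3}$. For each step from $u$ to $w$, \eqref{eq:up} gives
$\mu_u+K^3\le K(\mu_w+K^3)$. Hence $\mu_v\le K^{h-1}(K^{2h+3}+K^3)\le B$.
\qed
\end{proof}

\begin{corollary}\label{cor:compute}
The least solution $\mu$ is computable from the graph and the equations.
\end{corollary}

\begin{proof}
Let $\hat F(x)$ be $F(x)$ with every component above $B$ replaced by
$\infty$. The map $\hat F$ is monotone. It is computable by
Lem.~\ref{lem:approx}, and it fixes $\mu$ by Thm.~\ref{thm:gap}. Its iterates
from the zero vector thus increase, stay below or at $\mu$, and lie in the
finite set $\{0,\dots,B,\infty\}^V$. So they reach some $x\le\mu$ with
$x=\hat F(x)\ge F(x)$, and $x=\mu$ by~\eqref{eq:KT}. \qed
\end{proof}

\section{Translation into Production Equations}\label{sec:transl}

In this section $\T$ is a flat specification.

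\subsection{Translation of Stream Functions}

A rule for a stream function may end in a stream constant. To avoid a
separate case, we view every stream constant as a hidden argument of every
stream function. The set $P(\sy f)$ of \emph{ports} of $\sy f$ consists of
its stream argument positions $1,\dots,k$ and all stream constants. For a
call $\sy f(t_1,\dots,t_k)$ and a stream constant $\sy M$ we put
$t_{\sy M}=\sy M$, and in~\eqref{eq:rule} we put $c_{\sy M}=0$ and
$\sigma_{\sy M}=\sy M$. This is only notation; the rules are unchanged. The
right-hand side of~\eqref{eq:rule} now has one of two forms:
\begin{enumerate}
\item[(a)] $\peb^m\sigma_e$ with $e\in P(\sy f)$;
\item[(b)] $\peb^m\sy g(\dots)$ for a stream function $\sy g$ whose argument
  at each port $j\in P(\sy g)$ is $\peb^{d_j}\sigma_{e(j)}$, with
  $e(j)\in P(\sy f)$. Here $e(\sy M)=\sy M$ and $d_{\sy M}=0$.
\end{enumerate}

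\begin{definition}\normalfont\label{def:graph}
The \emph{graph of $\T$} has two nodes $\mathit{id}$ and $\mathit{suc}$,
with edges
$\mathit{id}\xrightarrow{(1,0)}\mathit{suc}\xrightarrow{(0,1)}\mathit{id}$.
For each stream function $\sy f$ and each abstracted rule $\rho$ for
$\sy f$, it has nodes $(\sy f,i)$ and $(\rho,i)$ for $i\in P(\sy f)$, and the
edges
\begin{align*}
  (\sy f,i)&\xrightarrow{(c_i,\,0)}(\rho,i)
     &&\text{for all } i\in P(\sy f),\\
  (\rho,e)&\xrightarrow{(0,\,m)}\mathit{id}
     &&\text{in case (a)},\\
  (\rho,e(j))&\xrightarrow{(-d_j,\,m)}(\sy g,j)
     &&\text{for all } j\in P(\sy g),\text{ in case (b)}.
\end{align*}
For $\ell\in\Nb$ and $\vec n\in\Nb^{P(\sy f)}$ we define
\[
  \Phi_{\sy f}^\ell(\vec n)=\min_{i\in P(\sy f)}\varphi^\ell_{(\sy f,i)}(n_i),
  \qquad \Phi_{\sy f}=\Phi_{\sy f}^\infty .
\]
\end{definition}

Note that $\varphi_{\mathit{id}}(n)=n$ and $\varphi_{\mathit{suc}}(n)=n+1$
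for $n\in\Nb$. The minimum over ports can be rearranged into a minimum over
rules.

\begin{lemma}\label{lem:rules}
For all $\ell\in\Nb$, the value $\Phi_{\sy f}^{\ell+2}(\vec n)$ is the
minimum, over the abstracted rules $\rho$ for $\sy f$, of
\[
  \Phi_\rho^\ell(\vec n)=
  \begin{cases}
    0 & \text{if $n_i<c_i$ for some $i$,}\\
    m+\varphi^\ell_{\mathit{id}}(n_e-c_e) & \text{otherwise, in case (a),}\\
    m+\Phi^\ell_{\sy g}\bigl((n_{e(j)}-c_{e(j)}+d_j)_{j\in P(\sy g)}\bigr)
      & \text{otherwise, in case (b).}
  \end{cases}
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:step},
$\Phi_{\sy f}^{\ell+2}(\vec n)=\min_\rho\min_i\varphi^{\ell+1}_{(\rho,i)}(n_i-c_i)$.
Fix $\rho$. If some $n_i-c_i$ is negative, the inner minimum is~$0$.
Otherwise apply~\eqref{eq:step} once more. In case~(a) the nodes $(\rho,i)$
have a single outgoing edge between them, and in case~(b) they have one for
each $j\in P(\sy g)$. These edges give the stated expressions. \qed
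\end{proof}

\begin{lemma}\label{lem:fun}
For each choice of $\to$ in Def.~\ref{def:yield} and each call
$t=\sy f(t_1,\dots,t_k)$ of a stream function,
$y(t)\ge\Phi_{\sy f}\bigl((y(t_i))_{i\in P(\sy f)}\bigr)$.
\end{lemma}

\begin{proof}
We show the following for all such calls, by induction on even $\ell\in\N$:
\begin{center}
if $t_i$ yields $n_i\in\N$ for every port $i$, then
$y(t)\ge\Phi_{\sy f}^\ell(\vec n)$.
\end{center}
The lemma then follows from Lem.~\ref{lem:approx}, by taking
$n_i=\min(y(t_i),\ell)$ and letting $\ell\to\infty$.

The case $\ell=0$ is trivial. For the step, let $p$ be an integer with
$1\le p\le\Phi_{\sy f}^{\ell+2}(\vec n)$. By Lem.~\ref{lem:yield}(ii) it
suffices to show that every call
$t'=\sy f(\peb^{n_1}t_1',\dots,\peb^{n_k}t_k')$ yields $p$. By
Lem.~\ref{lem:rules}, each rule $\rho$ for $\sy f$ has
$\Phi_\rho^\ell(\vec n)\ge p>0$, and hence $n_i\ge c_i$ for all $i$. So $t'$
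is ready.

Let $t''$ be the contractum of $t'$ under $\rho$. In this step $\sigma_i$
stands for a term that yields $n_i-c_i$. For an argument position $i$, the
term begins with that many pebbles; for a stream constant $i$, this is the
assumption. Lem.~\ref{lem:yield}(i) now gives
$y(t'')\ge\Phi_\rho^\ell(\vec n)\ge p$, using
$\varphi^\ell_{\mathit{id}}\le\varphi_{\mathit{id}}$ in case~(a) and the
induction hypothesis for the call of $\sy g$ in case~(b). By
Lem.~\ref{lem:yield}(iii), $t'$ yields~$p$. \qed
\end{proof}

\subsection{Translation of Stream Constants}

\begin{definition}\normalfont\label{def:system}
Let $V$ consist of the stream constants and all stream subterms of the
abstracted right-hand sides of their rules. The \emph{equations of $\T$},
one for each element of $V$, are
\begin{align*}
  x_{\sy M}&=\min\{\,x_r\mid\sy M\to r\text{ is an abstracted rule}\,\},\\
  x_{\peb t}&=1+x_t,\\
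  x_{\sy f(t_1,\dots,t_k)}&=\Phi_{\sy f}\bigl((x_{t_i})_{i\in P(\sy f)}\bigr).
\end{align*}
\end{definition}

These are production equations over the graph of $\T$: the first kind uses
$\varphi_{\mathit{id}}$, the second $\varphi_{\mathit{suc}}$, and the third
the functions $\varphi_{(\sy f,i)}$. Let $\mu$ be their least solution.

\begin{lemma}\label{lem:lower}
We have $\mu_{\rt}\le\Pi_\T(\rt)$, and $\mu_{\rt}\le\Pi_\G(\rt)$ for every
opponent~$\G$.
\end{lemma}

\begin{proof}
Take $y$ for the rewrite relation in question, restricted to $V$. Then
$F(y)\le y$: for the three kinds of equations this is
Lem.~\ref{lem:yield}(iii), Lem.~\ref{lem:yield}(i) and Lem.~\ref{lem:fun},
respectively. So $\mu_{\rt}\le y(\rt)$ by~\eqref{eq:KT}. The empty context
shows that $y(\rt)$ is at most the production of $\rt$. \qed
\end{proof}

\begin{lemma}\label{lem:upper}
There is an opponent $\G$ with $\Pi_\G(\rt)\le\mu_{\rt}$. If $\T$ is pure,
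then also $\Pi_\T(\rt)\le\mu_{\rt}$.
\end{lemma}

\begin{proof}
Give every abstract term a \emph{value} in $\Nb$ by
\[
  [\sy M]=\mu_{\sy M},\qquad
  [\peb t]=1+[t],\qquad
  [\sy f(t_1,\dots,t_k)]=\Phi_{\sy f}\bigl(([t_i])_{i\in P(\sy f)}\bigr).
\]
Since $\mu$ is a solution, $[t]=\mu_t$ for $t\in V$. A term that begins with
$n$ pebbles has value at least~$n$. So the production of $\rt$ is at most
$\mu_{\rt}$ under any rewrite relation that preserves values.

An abstracted rule $\sy M\to r$ is \emph{optimal} for the call $\sy M$ if
$[r]=[\sy M]$. An abstracted rule $\rho$ for $\sy f$ is \emph{optimal} for a
call $t=\sy f(t_1,\dots,t_k)$ if $\Phi^\infty_\rho(([t_i])_i)=[t]$. Every
call has an optimal rule, by the equation for $\sy M$ or by
Lem.~\ref{lem:rules} with $\ell=\infty$.

Contracting a call by an optimal rule preserves its value, and hence the
value of any surrounding term. For stream constants this is the definition.
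For stream functions, if $\rho$ applies then $t_i=\peb^{c_i}s_i$ with
$[s_i]=[t_i]-c_i\ge0$ for all ports~$i$. So $\Phi^\infty_\rho(([t_i])_i)$ is
exactly the value of the contractum.

Let $\G$ select an optimal rule for every call, using
Lem.~\ref{lem:fill}(ii). Fillings contain no data redexes, so every
$\to_\G$-step contracts a call by an optimal rule. This proves the first
claim.

If $\T$ is pure, each defined stream symbol has only one abstracted rule,
which is therefore always optimal. Steps by data rules leave the abstraction
unchanged. So every $\to_\T$-step preserves the value of the abstraction.
\qed
\end{proof}

\section{Deciding Data-Oblivious Productivity}\label{sec:results}

The algorithm takes a flat specification $\T$ and has three steps.
\begin{enumerate}
\item Write down the graph and the equations of $\T$
  (Defs.~\ref{def:graph} and~\ref{def:system}).
\item Iterate the equations from the zero vector, replacing values above $B$
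  by $\infty$, until nothing changes (Cor.~\ref{cor:compute}).
\item Return the component for $\rt$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every flat stream specification $\T$ the algorithm returns
$\dolow(\rt)$. This number is at most $\Pi_\T(\rt)$, with equality if $\T$
is pure. Consequently:
\begin{enumerate}
\item[(i)] d-o productivity of flat stream specifications is decidable, and
  it implies productivity;
\item[(ii)] productivity of pure stream specifications is decidable.
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm returns $\mu_{\rt}$ by Cor.~\ref{cor:compute}.
Lems.~\ref{lem:lower} and~\ref{lem:upper} give
$\dolow(\rt)=\mu_{\rt}\le\Pi_\T(\rt)$, with equality in the pure case. For
(i) and (ii), test whether the result is $\infty$. \qed
\end{proof}

The proof is the same for several stream sorts and several non-empty data
sorts, with fillings that respect the sorts. It also gives a quantitative
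statement.

\begin{corollary}\label{cor:bound}
If the rules of a flat specification $\T$ have $n$ symbol occurrences in
total, then $\dolow(\rt)$ is infinite or at most $2^{O(n\log n)}$. If $\T$
is pure, the same holds for $\Pi_\T(\rt)$.
\end{corollary}

\begin{proof}
The graph has $O(n^2)$ nodes, and its labels are at most $n$ in absolute
value. So Thm.~\ref{thm:gap} applies with $K=O(n^3)$ and $h\le n$. \qed
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples come from~\cite{EGH08}. In both, the path functions
of the hidden ports are constantly $\infty$ on $\Nb$ and can be ignored.

\begin{example}
With a data function $\sy a$ for addition, Pascal's triangle is specified by
\begin{gather*}
  \sy P\to0:\sy s(0):\sy f(\sy P),\qquad
  \sy f(0:\sigma)\to0:\sy s(0):\sy f(\sigma),\\
  \sy f(\sy s(x):y:\sigma)\to\sy a(\sy s(x),y):\sy f(y:\sigma).
\end{gather*}
The node $(\sy f,1)$ lies on two loops, labelled $(1,0)(0,2)$ and
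$(2,0)(-1,1)$. For $n\ge1$, a cheapest path with input greater than $n$ runs
$n-1$ times through the second loop and then takes the edge $(2,0)$. The
equations reduce to $x_{\sy P}=2+\max(x_{\sy P}-1,0)$. This has no finite
solution, so the specification is d-o productive.
\end{example}

\begin{example}
The rules
\begin{gather*}
  \sy f(\sigma)\to\sy g(\sigma,\sigma),\qquad
  \sy g(0:y:\sigma,\;x:\tau)\to0:0:\sy g(\sigma,\tau),\\
  \sy g(1:\sigma,\;x_1:x_2:x_3:x_4:\tau)\to0:0:0:0:0:\sy g(\sigma,\tau)
\end{gather*}
duplicate an argument. A path from $(\sy f,1)$ continues either at
$(\sy g,1)$ or at $(\sy g,2)$, which gives
\[
  \varphi_{(\sy f,1)}(n)=\min\bigl(\,2\lfloor n/2\rfloor,\;
     \min\{\,2i+5j\mid i,j\in\N,\ i+4j+4>n\,\}\bigr).
\]
The values $0,0,0,0,2,4,5,5,7,8,10,10,\dots$ agree with the closed form
computed in~\cite{EGH08}. Our algorithm only ever asks for finitely many of
them.
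\end{example}

\begin{example}
The bound in Cor.~\ref{cor:bound} has to be exponential. The pure
specification
\[
  \rt\to\sy{dup}^j(0:\sy U),\qquad \sy U\to\sy U,\qquad
  \sy{dup}(x:\sigma)\to x:x:\sy{dup}(\sigma)
\]
has size $O(j)$ and produces exactly $2^j$ elements.
\end{example}

\section{Conclusion and Further Work}\label{sec:conclusion}

To decide d-o productivity one does not need closed forms for the stream
functions. It is enough to evaluate them at single points and to know how
large a finite production can be. Flatness supplies both, because it turns
the behaviour of each argument into a cheapest-path problem in a finite
graph. Purity is used only to make every rule optimal.

Some restriction on the format is unavoidable: once data terms may depend on
streams, productivity is $\Pi^0_2$-complete already for very simple
specifications~\cite{EGH09}. We leave open the exact complexity of the two
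decision problems, and whether the bound $2^{O(n\log n)}$ can be lowered to
$2^{O(n)}$.

\begin{thebibliography}{99}

\bibitem{EGH08}
J.~Endrullis, C.~Grabmayer, D.~Hendriks.
Data-oblivious stream productivity.
In \emph{LPAR 2008}, LNCS 5330. Springer, 2008.
Extended version: arXiv:0806.2680.

\bibitem{EGH09}
J.~Endrullis, C.~Grabmayer, D.~Hendriks.
Complexity of Fractran and productivity.
In \emph{CADE-22}, 2009. arXiv:0903.4366.

\bibitem{EGHIK}
J.~Endrullis, C.~Grabmayer, D.~Hendriks, A.~Isihara, J.\,W.~Klop.
Productivity of stream definitions.
\emph{Theoretical Computer Science} 411:765--782, 2010.
Conference version in \emph{FCT 2007}.

\bibitem{GEHKM}
C.~Grabmayer, J.~Endrullis, D.~Hendriks, J.\,W.~Klop, L.\,S.~Moss.
Automatic sequences and zip-specifications.
In \emph{LICS 2012}. arXiv:1201.3251.

\bibitem{Kahn}
G.~Kahn.
The semantics of a simple language for parallel programming.
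In \emph{Information Processing 74}, pages 471--475. North-Holland, 1974.

\bibitem{KM}
R.\,M.~Karp, R.\,E.~Miller.
Properties of a model for parallel computations: determinacy, termination,
queueing.
\emph{SIAM Journal on Applied Mathematics} 14(6):1390--1411, 1966.

\bibitem{LM}
E.\,A.~Lee, D.\,G.~Messerschmitt.
Static scheduling of synchronous data flow programs for digital signal
processing.
\emph{IEEE Transactions on Computers} 36(1):24--35, 1987.

\bibitem{Sijtsma}
B.\,A.~Sijtsma.
On the productivity of recursive list definitions.
\emph{ACM Transactions on Programming Languages and Systems}
11(4):633--649, 1989.

\bibitem{Tarski}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics} 5:285--309, 1955.

\bibitem{Terese}
Terese.
\emph{Term Rewriting Systems}.
Cambridge University Press, 2003.

\bibitem{Wadge}
W.\,W.~Wadge.
An extensional treatment of dataflow deadlock.
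\emph{Theoretical Computer Science} 13:3--15, 1981.

\bibitem{ZR}
H.~Zantema, M.~Raffelsieper.
Stream productivity by outermost termination.
arXiv:1001.4381, 2010.

\end{thebibliography}

\end{document}
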